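# Beyond Linear Layouts: Linear-Volume 3D Grid Drawings of Bounded-Degree Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *3D grid drawing* of a graph places its vertices at integer points and draws its edges as non-crossing straight segments. The standard tool for constructing small drawings is a *linear layout*: a graph class has drawings in $O(1)\times O(1)\times O(n)$ boxes exactly if its queue number is bounded. Graphs of bounded degree are out of reach of this tool. In 1997, Pach, Thiele, and Tóth asked whether they have drawings of volume $O(n)$. To our knowledge, the best previous bound is $O(n\log n)$. First, we answer this question affirmatively. More generally, we obtain linear volume for all graphs of bounded degeneracy and maximum degree at most $n^{1/100}$. Second, we determine the possible shapes of the box. For nonnegative exponents with sum 1, boxes of size $O(n^{\alpha_1})\times O(n^{\alpha_2})\times O(n^{\alpha_3})$ suffice for every fixed maximum degree if and only if no exponent exceeds $1/2$. In particular, a cube of side $O(n^{1/3})$ suffices.

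## 1 Introduction

*Queue layouts* go back to Heath, Leighton, and Rosenberg [12]. They are linear layouts: the vertices are ordered along a spine, and the edges are distributed over pages. In a queue layout, no two edges of a page may nest, and the least possible number of pages is the *queue number*. Recently, Di Giacomo, Didimo, Förster, Ueckerdt, and Zink [6] introduced a variant for weighted graphs, in which each page is a priority queue. Our starting point is a pair of facts from their account of the area: queue layouts yield crossing-free drawings in three dimensions, and bounded degree does not bound the queue number.

Cohen, Eades, Lin, and Ruskey [4] showed that every $n$-vertex graph has a 3D grid drawing of volume $O(n^3)$. Pach, Thiele, and Tóth [15] obtained $O(n^2)$ for bounded chromatic number. Linear layouts then became the main route to linear volume [7, 9]. A graph class has $O(1)\times O(1)\times O(n)$ drawings if and only if its queue number is bounded [9, 10]. Linear volume for planar graphs was obtained in this way, from the theorem of Dujmović et al. [8] that their queue number is bounded. Pupyrev [16] recently lowered that bound to 33.

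Pach, Thiele, and Tóth [15] also asked whether graphs of bounded degree have drawings of linear volume. Here the route is closed, since Wood [17] proved that even cubic graphs have unbounded queue number. Using layouts with many tracks, Dujmović and Wood [11] obtained volume $O(n^{3/2})$. Twenty years later, Balogh and White [1] used a probabilistic argument to draw every graph of bounded degeneracy in a cube of volume $O(n\log n)$.

The remaining logarithm has an arithmetic cause. Four random points of a cubical grid with $N$ points are coplanar with probability of order $(\ln N)/N$. Hence, among $\varepsilon N$ randomly drawn edges, a new edge has on average about $\varepsilon\ln N$ coplanar partners, and a union bound fails for every constant $\varepsilon$.

**Our contribution.** (i) We show that graphs of bounded degree have drawings of linear volume. The box can be prescribed, provided that no side is very short or longer than the product of the other two (Sections 2–4). (ii) We use queue layouts to show that the exponent in the restriction on the longest side is optimal. We also observe that, like queue layouts, priority queue layouts of bounded-degree graphs can require almost $\sqrt n$ pages (Section 5).

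We place the vertices one by one at random. Only a polynomially small fraction of the grid may remain available for a vertex, so we reweight the surviving positions to keep them evenly distributed. The reweighting idea comes from Johansson's coloring of triangle-free graphs [13]. Gaining a logarithm in a geometric problem by a semi-random method goes back to Komlós, Pintz, and Szemerédi [14]. Delcourt and Postle [5] give a general theorem of this kind, but its codegree hypotheses fail for the direct encoding of our problem. We cover all possible crossings by large, nearly independent *bundles* of segments, and we control each bundle with a supermartingale.

Proofs of the two statements marked with (⋆) are in the appendix.

## 2 Grid Drawings

Let $\Gamma=[m_1]\times[m_2]\times[m_3]$, where $[m]=\{1,\dots,m\}$. A *grid drawing* of a graph $G$ in $\Gamma$ is an injective map $\varphi\colon V(G)\to\Gamma$ with the following property. When the edges are drawn straight, no edge contains a vertex other than its ends, and two edges meet only in a common end. The *volume* is $N=m_1m_2m_3$.

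A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbors.

**Theorem 1.** *For every $d\ge1$ there is a constant $c$ with the following property. Let $m_1,m_2,m_3$ be integers with product $N$ such that $c\le m_i\le\sqrt N$ for all $i$. Then every $d$-degenerate graph with at most $N/c$ vertices and maximum degree at most $N^{1/100}$ has a grid drawing in $[m_1]\times[m_2]\times[m_3]$.*

Graphs of maximum degree $\Delta$ are $\Delta$-degenerate, so this answers the question of Pach, Thiele, and Tóth.

**Corollary 2.** *For fixed $\Delta$, every $n$-vertex graph of maximum degree $\Delta$ has a grid drawing in a cube of volume $O(n)$.*

In Sections 3 and 4, we fix $d$ and a box $\Gamma$ as in Theorem 1. Lemma 4 below provides an integer $k=k(d)$. We put
$$\lambda=3k^2,\qquad \kappa=2d+2,\qquad \gamma=\frac1{1000\lambda\kappa^2},$$
$$M=N^{1/100},\qquad \rho=M^{-16},\qquad Q=N^{1/6}.$$
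The constant $c$ is chosen last. Since $N\ge c$, we may assume that $N$ is sufficiently large in terms of $d$. In particular, we often absorb constants and factors $\ln N$ into one factor $M$.

The *total variation* of a sequence $Z_0,\dots,Z_n$ is $\sum_t|Z_t-Z_{t-1}|$. We use the following standard estimate.

**Lemma 3 (⋆).** *Let $Z_0,\dots,Z_n$ be a supermartingale with $Z_0$ constant. Suppose that always $|Z_t-Z_{t-1}|\le b$ for all $t$, and that the total variation is always at most $V$. Then, for $\eta>0$,*
$$\Pr\bigl(\max_t Z_t\ge Z_0+\eta\bigr)\le2\exp\bigl(-\eta/(2\sqrt{bV})\bigr).$$

## 3 Segments and Bundles

In this section, we collect the geometry that the proof needs. Every line contains at most $\sqrt N$ points of $\Gamma$. A *grid plane* is a plane $\pi$ containing three non-collinear points of $\Gamma$, and we write $|\pi|=|\pi\cap\Gamma|$.

We reserve the word *segment* for an unordered pair $ab$ of distinct points of $\Gamma$ that satisfies the following conditions.

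- **S.1** The line through $a$ and $b$ contains at most $k$ points of $\Gamma$.
- **S.2** Every grid plane $\pi$ through $a$ and $b$ has $|\pi|\le k\sqrt N$.
- **S.3** The sum of $|\pi|^2$ over all grid planes through $a$ and $b$ is at most $kN\ln N$.

**Lemma 4 (⋆).** *There is an integer $k=k(d)\ge6$ such that, if $c$ is large enough, then for every $a\in\Gamma$ at most $N/(2d)$ points $b\in\Gamma$ do not form a segment with $a$.*

An *object* is a point of $\Gamma$ or a segment. We define two kinds of sets of objects, called *bundles*. Each bundle $B$ has a *capacity* $s(B)$.

- For each grid plane $\pi$ with $Q\le|\pi|\le k\sqrt N$, the *plane bundle* of $\pi$ consists of the segments in $\pi$. Its capacity is $|\pi|^2$.
- Let $z$ lie in the convex hull of $\Gamma$, with $qz\in\mathbb Z^3$ for some positive integer $q\le2Q$. The *pencil* $B$ with *center* $z$ consists of the segments whose line contains $z$ but which do not end at $z$, together with $z$ itself if $z\in\Gamma$. Its capacity is $|B|+N$ if $z\in\Gamma$, and $|B|+N^{2/3}$ otherwise.

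Two objects, possibly equal, *conflict* if they lie in a common bundle. The following facts are immediate.

- A point of $\Gamma$ lies in exactly one bundle. This bundle contains no other point and has capacity at least $N$.
- An object conflicts with at most $k$ points.
- Conflicting segments are coplanar.
- Two objects lie in at most two common bundles, unless they are segments on a common line.

**Lemma 5.** *Two non-collinear segments that cross in an interior point of both are in conflict.*

*Proof.* Let $ab$ and $a'b'$ cross in $z$ and span the grid plane $\pi$. If $|\pi|\ge Q$, then by S.2 they share a plane bundle.

Otherwise, use coordinates with respect to the lattice $\pi\cap\mathbb Z^3$, and let $q=|\det(b-a,b'-a')|$. The convex quadrangle $aa'bb'$ has area $q/2$ and contains at most $|\pi|$ lattice points. Pick's theorem gives $q\le2|\pi|<2Q$. By Cramer's rule, $z=a+(i/q)(b-a)$ for an integer $i$. Thus $z$ is the center of a pencil containing both segments. ∎

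**Lemma 6.** *There are at most $N^4$ bundles. Every bundle $B$ and every object $o$ satisfy:*

- **B.1** $|B|\le s(B)$ *and* $1/\rho\le s(B)\le\lambda N$.
- **B.2** *The capacities of the bundles containing $o$ sum to at most $\lambda N\ln N$.*
- **B.3** *Every point is an end of at most $\rho s(B)$ segments of $B$.*
- **B.4** *If $o\notin B$, then at most $\rho s(B)$ members of $B$ conflict with $o$.*

*Proof.* There are at most $N^3$ grid planes and at most $\sum_{q\le2Q}q^3N\le N^2$ centers. A point is an end of at most $|\pi|$ segments in a plane $\pi$, and by S.1 of at most $k$ segments in a pencil. Moreover,
$$\rho s(B)\ge k|\pi|\ \text{ for the bundle of a plane }\pi,\qquad \rho s(B)\ge k^2\sqrt N\ \text{ for a pencil.}\tag{1}$$
These facts give B.1 and B.3.

Property B.2 is clear for a point, so let $o$ be a segment. By S.3, the plane bundles contribute at most $kN\ln N$.

For each $q$, the line of $o$ contains at most $(k+1)q$ points $z$ of the convex hull of $\Gamma$ with $qz\in\mathbb Z^3$. Hence $o$ lies in $O(N^{1/3})$ pencils, at most $k$ of which have their center in $\Gamma$. The additive terms in their capacities sum to $O(N)$. Objects on the line of $o$ contribute at most $k^2$ per pencil. Every other member lies in only one of these pencils and spans a grid plane with $o$, so by S.3 there are at most $kN\ln N$ such members. This proves B.2.

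For B.4, first let $B$ be the bundle of a plane $\pi$. The object $o$ is a point or a segment not contained in $\pi$. Therefore the lines of the members of $B$ that conflict with $o$ all pass through one point or are all parallel. By S.1 there are at most $k|\pi|$ such members, and (1) applies.

Now let $B$ be a pencil with center $z$. Since $o\notin B$, only segments of $B$ can conflict with $o$. There are three cases.

- *$o$ is a point.* The conflicting segments lie on the line through $o$ and $z$, so there are at most $k^2$.
- *$o$ is a segment whose line misses $z$.* The conflicting segments lie in the plane spanned by $o$ and $z$. If there is one, this plane is a grid plane through $o$. By S.2 there are at most $k\cdot k\sqrt N$ conflicting segments.
- *$o$ is a segment with end $z$.* Then $s(B)\ge N$. At most $k^2$ segments are collinear with $o$. Every other conflicting segment of $B$ shares a plane bundle with $o$. By S.3, the planes of these bundles contain at most $kN\ln N/Q$ points of $\Gamma$ in total. So there are at most $k^2+k^2N\ln N/Q\le\rho N$ conflicting segments.

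In each case the number is at most $\rho s(B)$. ∎

Combining B.2 and B.3, we obtain for every object $o$ and every point $a$:
$$\text{at most }\lambda\rho N\ln N\text{ segments with end }a\text{ conflict with }o.\tag{2}$$

## 4 Drawing Graphs in Linear Volume

We first describe a random sweep over the vertices (Section 4.1). We then estimate the weights it uses (Section 4.2) and show that it is unlikely to abort (Section 4.3). Theorem 1 follows in Section 4.4.

### 4.1 The Sweep

Number the vertices $1,\dots,n$ so that each has at most $d$ smaller neighbors, its *parents*. The larger neighbors are its *children*. All degrees are at most $M$.

A *configuration* is a set of at most $\kappa$ items, each a point of $\Gamma$ or a pair of points. We allow pairs that are not segments, including pairs with equal ends. Such pairs lie in no bundle. For $U\subseteq\Gamma$ and $x\in\Gamma$, let
$$\operatorname{St}(U,x)=\{x\}\cup\{ax:a\in U\}.$$
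Let $S_t(v,x)=\operatorname{St}(U,x)$, where $U$ is the set of positions $\varphi(w)$ of the parents $w\le t$ of $v$.

Step $t$ chooses $\varphi(t)$ and *places* the members of $S_{t-1}(t,\varphi(t))$. A configuration is *free at time $t$* if all its members are objects and none conflicts with an object placed in steps $1,\dots,t$.

Conditioned on the first $t-1$ steps, let

- $h_t(B)$ be the probability that step $t$ places a member of the bundle $B$, and
- $q_t(S)$ be the probability that step $t$ places an object conflicting with a member of the configuration $S$.

Put $H_t(B)=\sum_{\tau\le t}h_\tau(B)$ and $L_t(S)=\sum_{\tau\le t}q_\tau(S)$. The *weight* of $S$ is
$$W_t(S)=\begin{cases}\prod_{\tau\le t}(1-q_\tau(S))^{-1}&\text{if $S$ is free at time $t$,}\\0&\text{otherwise.}\end{cases}$$
A free configuration survives step $t$ with probability $1-q_t(S)$. Hence $W_t(S)$ is a martingale for each fixed $S$. For $|U|\le d+2$, put
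$$Y_t(U)=\frac1N\sum_{x\in\Gamma}W_t(\operatorname{St}(U,x)).$$

We can now specify step $t$. Let $U$ be the set of positions of the parents of $t$. We choose
$$\varphi(t)=x\quad\text{with probability}\quad\frac{W_{t-1}(\operatorname{St}(U,x))}{N\,Y_{t-1}(U)}.\tag{3}$$
Only free configurations are placed, so objects placed in different steps never conflict. In particular, $\varphi$ is injective.

Finally, for $o\notin B$, let $J_t(B,o)$ be the number of pairs $(v,x)\in[n]\times\Gamma$ such that $S_t(v,x)$ has a member in $B$ and a member conflicting with $o$. The two members may coincide. We aim to maintain three invariants.

- **I.1** $|Y_t(U)-Y_0(U)|\le1/4$ for all $U$ with $|U|\le d+2$.
- **I.2** $J_t(B,o)\le M^4\rho\,s(B)$ for all bundles $B$ and objects $o\notin B$.
- **I.3** $H_t(B)\le\gamma\,s(B)/N$ for all bundles $B$.

All left-hand sides are zero at time 0. If an invariant fails after some step, the sweep *aborts*. No further step is executed, and all random variables keep their current values.

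Lemma 4 gives $Y_0(U)\ge1/2$ for $|U|\le d$. Thus I.1 implies
$$Y_t(U)\ge1/4\ \text{ for }|U|\le d,\qquad Y_t(U)\le5/4\ \text{ for }|U|\le d+2.\tag{4}$$
Together with the next lemma, this shows that no denominator above vanishes.

### 4.2 Estimates for the Weights

**Lemma 7.** *If step $t$ is executed, then the following hold for all bundles $B$ and configurations $S$.*

*(a) Step $t$ chooses each point with conditional probability at most $M/N$.*

*(b) $h_t(B)\le M^2\rho$ and $q_t(S)\le M^2\rho$. In particular, $W_t(S)\le2W_{t-1}(S)$.*

*(c) If $S$ is free at time $t$, then $e^{L_t(S)}\le W_t(S)\le2e^{L_t(S)}\le M/4$.*

*Proof.* We use induction on $t$, noting that (c) is true at time 0. Statement (a) follows from (3), (4), and (c) at time $t-1$.

By B.1 and B.3, at most $(d+1)\rho s(B)$ choices of $\varphi(t)$ place a member of $B$. Hence
$$h_t(B)\le(d+1)M\rho\,s(B)/N.$$
Since $q_t(S)\le\sum_{o\in S}\sum_{B\ni o}h_t(B)$, statement (b) follows from B.1 and B.2.

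The displayed bound and I.3 at time $t-1$ give $H_t(B)\le2\gamma s(B)/N$. By B.2,
$$L_t(S)\le2\gamma\kappa\lambda\ln N\le(\ln N)/500.$$
Now (c) follows from $q\le-\ln(1-q)\le q+q^2$ for $0\le q\le1/2$, because $\sum_{\tau\le t}q_\tau(S)^2\le M^2\rho\ln N<\ln2$. ∎

Although weights can be polynomially large, they are multiplicative up to constant factors.

**Lemma 8.** *Suppose that the invariants hold up to time $t$, and let $S\cup T$ be a configuration. Then*
$$W_t(S\cup T)\le2W_t(S)W_t(T).$$
*If no segment of $S$ lies on a common line with a segment of $T$, then also*
$$W_t(S)W_t(T)\le5W_t(S\cup T).$$

*Proof.* We may assume that $S$ and $T$ are free. The first inequality follows from Lemma 7(c) and $L_t(S\cup T)\le L_t(S)+L_t(T)$.

For the second, note that $q_\tau(S)+q_\tau(T)-q_\tau(S\cup T)$ is the conditional probability that step $\tau$ creates conflicts with both some $o\in S$ and some $o'\in T$. Fix such a pair $o,o'$. For this to happen, the step must place a member of a bundle $B\ni o$.

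At most two of these bundles contain $o'$, and each has $H_t(B)\le\gamma\lambda$. If instead $o'\notin B$, then the pair $(\tau,\varphi(\tau))$ is among those counted by $J_t(B,o')$. By Lemma 7(a), I.2, and B.2, the conditional probabilities for the pair $o,o'$, summed over $\tau\le t$, are at most
$$2\gamma\lambda+\frac MN\sum_{B\ni o}M^4\rho\,s(B)\le2\gamma\lambda+M^6\rho\le3\gamma\lambda.$$
Thus $L_t(S)+L_t(T)\le L_t(S\cup T)+3\kappa^2\gamma\lambda$. The claim follows from Lemma 7(c) and $4e^{0.003}<5$. ∎

### 4.3 Maintaining the Invariants

We treat the three invariants in turn.

**Lemma 9.** *For each fixed $U$, the probability that I.1 ever fails for $U$ is at most $e^{-M}$.*

*Proof.* The sequence $Y_t(U)$ is a martingale. Each weight is nondecreasing until it drops to zero for good, so the total variation of $Y_t(U)$ is at most $M$.

In one step, a surviving weight grows by $q_t(S)W_t(S)\le M^3\rho/4$. By (2), the number of $x$ for which $\operatorname{St}(U,x)$ ceases to be free in this step is at most
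$$(d+1)\bigl(k+(d+2)\lambda\rho N\ln N\bigr)\le M\rho N.$$
Each of these weights was at most $M/4$. Hence $|Y_t(U)-Y_{t-1}(U)|\le M^3\rho$. Apply Lemma 3 to $Y_t(U)$ and to $-Y_t(U)$, with $\sqrt{bV}=M^{-6}$ and $\eta=1/4$. ∎

**Lemma 10.** *For each fixed bundle $B$ and object $o\notin B$, the probability that I.2 ever fails for $(B,o)$ is at most $e^{-M}$.*

*Proof.* Write $s=s(B)$. A given segment belongs to $S_t(v,x)$ for at most $2M$ pairs $(v,x)$: the point $x$ is one of its ends, and $v$ is a child of the vertex at the other end.

First consider the pairs counted by $J_t(B,o)$ whose two relevant members are not two different segments. A point of $B$ does not conflict with $o$, so one of the following holds.

- A segment of $B$ conflicts with $o$. By B.4 there are at most $\rho s$ such segments.
- The point $x$ is in $B$, and a segment with end $x$ conflicts with $o$. Then $x$ is unique and $s\ge N$. By (2) there are at most $\lambda\rho s\ln N$ such segments.
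- The point $x$ conflicts with $o$, and a segment with end $x$ is in $B$. By B.3 there are at most $k\rho s$ such segments.

Together, these cases account for at most $M^2\rho s$ pairs.

For the other pairs, let $\mathcal T$ be the set of triples $(a,a',x)$ such that $ax\in B$ and $a'x$ conflicts with $o$. By (2), $|\mathcal T|\le2s\lambda\rho N\ln N$. Let $J'_t$ count the tuples $(v,w,w',x)$ in which $w,w'\le t$ are distinct parents of $v$ and $(\varphi(w),\varphi(w'),x)\in\mathcal T$. Then
$$J_t(B,o)\le J'_t+M^2\rho s.$$
By B.3, each increment of $J'_t$ is at most $2dM\rho s\le b:=M^2\rho s$.

Let $T(a)$ be the number of triples of $\mathcal T$ with $a$ in the first place, plus the number with $a$ in the second place. By Lemma 7(a), the conditional expectation $e_t$ of the increment in step $t$ satisfies
$$e_t\le\frac MN\sum_{(v,w)}T(\varphi(w)),$$
where the sum is over the children $v$ of $t$ and the parents $w<t$ of $v$. Over all steps, each vertex $w$ occurs in at most $dM$ terms. As $\varphi$ is injective,
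$$\sum_te_t\le\frac MN\cdot dM\cdot2|\mathcal T|\le M^3\rho s.$$

Since $e^\xi\le1+2\xi$ on $[0,1]$, the sequence $\exp\bigl((J'_t-2\sum_{\tau\le t}e_\tau)/b\bigr)$ is a supermartingale. By Markov's inequality, the nondecreasing sequence $J'_t$ reaches $M^4\rho s/2$ with probability at most $\exp(2M-M^2/2)\le e^{-M}$. ∎

The last invariant is the main difficulty. The bound $M/N$ of Lemma 7(a) is too crude for it, since I.3 leaves room only for a constant factor. We therefore follow, from the start of the sweep, every way in which the bundle might be used.

**Lemma 11.** *For each fixed bundle $B$, the probability that I.3 ever fails for $B$ is at most $e^{-M}$.*

*Proof.* Write $s=s(B)$ and $\mu=s/N$. A *scenario* $g=(R,\psi)$ is either

- a vertex $R=\{v\}$ with a point $\psi(v)\in B$, or
- an edge $R=\{u,v\}$, where $u<v$, with points $\psi(u),\psi(v)$ such that $\psi(u)\psi(v)\in B$.

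Let $D$ consist of the vertices of $R$ and their parents, so $|D|\le2d+1$.

At a time $t<v$, an edge scenario is *double* if $t<u$, and it is *refuted* if $t\ge u$ and $\varphi(u)\ne\psi(u)$. In all other cases the scenario is *single*. Define
$$C_t(g)=\begin{cases}S_t(u,\psi(u))\cup S_t(v,\psi(v))\cup\{\psi(u)\psi(v)\}&\text{if $g$ is double,}\\S_t(v,\psi(v))&\text{if $g$ is single.}\end{cases}$$
This set has at most $\kappa$ members. With $K=104$, the *value* of $g$ is
$$X_t(g)=\begin{cases}K^{|D\setminus[t]|}\,W_t(C_t(g))/N^2&\text{if $g$ is double,}\\K^{|D\setminus[t]|}\,W_t(C_t(g))/N&\text{if $g$ is single,}\\0&\text{if $g$ is refuted.}\end{cases}$$
For $t\ge v$, put $X_t(g)=X_{v-1}(g)$. Let $\Phi_t=\sum_gX_t(g)$.

Whenever $S_{v-1}(v,x)$ meets $B$, it equals $C_{v-1}(g)$ for a single scenario $g$ with last vertex $v$ and $\psi(v)=x$. So (3) and (4) give, for each executed step $t$,
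$$H_t(B)\le4\Phi_{t-1}.\tag{5}$$

There are at most $2dns$ edge scenarios. There are at most $n$ vertex scenarios, and none unless $s\ge N$. Since $n\le N/c$, a sufficiently large $c$ ensures
$$\Phi_0\le K^{2d+1}(2d+1)\frac nN\,\mu\le\frac{\gamma\mu}{10}.\tag{6}$$

**Claim 12.** *For every scenario $g$, the sequence $X_t(g)$ is a nonnegative supermartingale.*

*Proof.* Consider an executed step $t<v$ before which $g$ is not refuted. Write $W=W_{t-1}$ and $C=C_{t-1}(g)$. All expectations are conditioned on the first $t-1$ steps.

**Case 1: $t\notin D$.** Then $C_t(g)=C$, and we use that the weight of $C$ is a martingale.

**Case 2: $t\in D\setminus R$.** Let $A$ be the set of points $\psi(r)$ for the children $r\in R$ of $t$, and put $T(y)=\{ya:a\in A\}$. Then $C_t(g)=C\cup T(\varphi(t))$. If $C$ is not free, the value remains zero, so assume that it is free. Lemmas 7 and 8 give
$$W_t(C_t(g))\le4\,W(C)\,W(T(\varphi(t))).$$

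Let $U$ be the set of positions of the parents of $t$. The points of $A$ belong to the free configuration $C$, so $A\cap U=\emptyset$. At most $2d\sqrt N$ points $y$ lie on a line through a point of $A$ and a point of $U$. For all other $y$, Lemma 8 gives
$$W(\operatorname{St}(U,y))\,W(T(y))\le5\,W(\operatorname{St}(U\cup A,y)).$$
For the exceptional points, the left-hand side is at most $M^2$. By (3) and (4),
$$\mathbb E\,W(T(\varphi(t)))\le4\left(5\,Y_{t-1}(U\cup A)+\frac{2dM^2}{\sqrt N}\right)\le26.$$
Thus $\mathbb E\,W_t(C_t(g))\le K\,W(C)$. This suffices, because the exponent of $K$ in the value drops by one.

**Case 3: $t=u$.** Put $a=\psi(u)$ and $x=\psi(v)$. Then $C=C'\cup C''$, where
$$C'=S_{t-1}(u,a),\qquad C''=S_{t-1}(v,x)\cup\{ax\}.$$
The scenario is refuted unless $\varphi(u)=a$. This event has probability at most $4W(C')/N$, and it implies $C_t(g)=C''$. Hence
$$\mathbb E\,X_t(g)\le8K^{|D\setminus[t]|}\,W(C')W(C'')/N^2.$$
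If $C$ is not free, the right-hand side is zero, so assume that it is free.

Suppose that a segment $\varphi(w)a$ of $C'$ is collinear with a segment of $C''$. Every segment of $C''$ has the end $x$, so $\varphi(w)$ lies on the line of $ax$. Then the placed point $\varphi(w)$ conflicts with one of $a$, $x$, and $ax$, a contradiction. So Lemma 8 gives $W(C')W(C'')\le5W(C)$. Since $40\le K$, we obtain $\mathbb E\,X_t(g)\le X_{t-1}(g)$. ◁

**Claim 13.** *The maximum and the total variation of the sequence $\Phi_t$ are at most $M^4\mu$. If step $t$ places no member of $B$, then $|\Phi_t-\Phi_{t-1}|\le M^7\rho\mu$.*

*Proof.* A double scenario has value at most $M^2/N^2$, and a single one has value at most $M^2/N$.

At most $2Ms$ edge scenarios ever become single: the ordered pair $(\psi(u),\psi(v))$ then determines $u$, and $v$ is a child of $u$. There are also at most $s$ vertex scenarios. Therefore
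$$\sum_g\max_tX_t(g)\le2dns\,\frac{M^2}{N^2}+(2M+1)s\,\frac{M^2}N=O(M^3\mu).$$
The value of $g$ can decrease only in the steps of $D$ and in the step in which it vanishes for good. So its total variation is at most a constant times its maximum. This proves the first assertion.

Now let step $t$ place no member of $B$. Only scenarios with $v>t$ can change their value. We split those that do into three groups.

*Scenarios with $t\in D$.* Here $R$ contains $t$ or a child of $t$, which leaves at most $(M+1)^2$ choices of $R$. For a fixed $R$, at each of the times $t-1$ and $t$, the scenarios that are not refuted are either at most $2s$ double ones or, by B.1 and B.3, at most $\rho s$ single ones. Their total value is at most $M^2\rho\mu$. So this group contributes $O(M^4\rho\mu)$.

*Scenarios with $t\notin D$ whose configuration stays free.* By Lemma 7(b), each value grows by at most $M^2\rho X_t(g)$. This group contributes at most $M^6\rho\mu$.

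*Scenarios with $t\notin D$ whose configuration ceases to be free.* Fix one of the at most $d+1$ objects $o$ placed in step $t$. By assumption, $o\notin B$.

If $o$ conflicts with a member of the configuration of a single scenario, then $(v,\psi(v))$ is counted by $J_{t-1}(B,o)$. Each such pair belongs to at most $d+1$ single scenarios. By I.2, their total value is $O(M^6\rho\mu)$.

For a double scenario, put $a=\psi(u)$ and $x=\psi(v)$. There are three possibilities.

- *$o$ conflicts with $ax$.* By B.4, this holds for at most $2dn\rho s$ scenarios.
- *$o$ conflicts with $a$ or $x$.* By B.3, this holds for at most $2dnk\rho s$ scenarios.
- *$o$ conflicts with $\varphi(w)a$ or $\varphi(w)x$, for a placed parent $w$ of $u$ or $v$, respectively.* For each of the at most $2s$ ordered pairs $(a,x)$, (2) leaves at most $2\lambda\rho N\ln N$ choices of $w$. Each of them leaves at most $M^2$ choices of $R$.

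So the affected double scenarios have total value $O(M^4\rho\mu\ln N)$. Adding the three groups proves the second assertion. ◁

It remains to remove the one large jump, which occurs when a member of $B$ is placed. Let $p_t=\prod_{\tau\le t}(1-h_\tau(B))$. Put $Z_t=p_t\Phi_t$ as long as no member of $B$ has been placed. From the first step that places one, put $Z_t=Z_{t-1}$.

This is a supermartingale. Indeed, if step $t$ is executed and no member of $B$ was placed before, then Claim 12 and $\Phi_t\ge0$ give
$$\mathbb E\,Z_t\le h_t(B)Z_{t-1}+p_t\,\mathbb E\,\Phi_t\le h_t(B)Z_{t-1}+(1-h_t(B))Z_{t-1}=Z_{t-1}.$$
In every step that changes $Z$, no member of $B$ is placed, and
$$|Z_t-Z_{t-1}|\le|\Phi_t-\Phi_{t-1}|+(p_{t-1}-p_t)\Phi_{t-1}.$$
By Claim 13 and Lemma 7(b), Lemma 3 applies with $b=2M^7\rho\mu$ and $V=2M^4\mu$. Thus $\sqrt{bV}\le\mu/M^2$.

Suppose that I.3 fails for $B$ after step $t$, so that the sweep aborts there. Then $h_t(B)>0$, so no member of $B$ was placed earlier. Also $p_{t-1}\ge1-H_{t-1}(B)\ge4/5$. By (5) and (6),
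$$Z_{t-1}\ge\frac45\cdot\frac{\gamma\mu}4\ge Z_0+\frac{\gamma\mu}{10}.$$
By Lemma 3, the probability that this happens for some $t$ is at most $2\exp(-\gamma M^2/20)\le e^{-M}$. ∎

### 4.4 Completing the Drawing

*Proof of Theorem 1.* The invariants consist of $N^{O(1)}$ inequalities. By Lemmas 9–11, the sweep aborts with probability at most $N^{O(1)}e^{-M}<1$. Take a run that does not abort. It gives an injective map $\varphi$ under which every edge is a segment.

No vertex $w$ lies on the line of an edge not incident to $w$. Otherwise the point and the segment, which are placed in different steps, would share the pencil with center $\varphi(w)$. In particular, no two edges are collinear, and adjacent edges meet only in their common end.

Two disjoint edges are placed in different steps, so they do not conflict. If they met, they would cross in an interior point of both, contradicting Lemma 5. Hence $\varphi$ is a grid drawing. ∎

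## 5 Shapes of Boxes and Linear Layouts

We now show that queue layouts are the obstruction to longer boxes. The following observation is essentially due to Dujmović, Morin, and Wood [9].

**Observation 14.** *A graph with a grid drawing in $[m_1]\times[m_2]\times[m_3]$ has queue number at most $2m_1m_2$.*

*Proof.* Order the vertices lexicographically by position, and let $p(v)$ be the pair of the first two coordinates of $v$. Assign an edge $uv$ with $u\prec v$ to the page $p(v)-p(u)$. This vector is lexicographically nonnegative, so there are at most $2m_1m_2$ pages.

If $uv$ and $u'v'$ lie on one page and $u\prec u'\prec v'\prec v$, then $p(u)=p(u')$ and $p(v)=p(v')$. The two edges then overlap, or they join the same two parallel lines in opposite orders and cross. Both are impossible. ∎

**Theorem 15.** *Let $\alpha_1,\alpha_2,\alpha_3\ge0$ have sum 1. The following are equivalent.*

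*(a) For every fixed $\Delta$, all $n$-vertex graphs of maximum degree $\Delta$ have grid drawings in boxes of size $O(n^{\alpha_1})\times O(n^{\alpha_2})\times O(n^{\alpha_3})$.*

*(b) $\max_i\alpha_i\le1/2$.*

*Proof.* Assume (b). Take $c\ge\max\{4,\Delta^{100}\}$ from Theorem 1 with $d=\Delta$, and let $m_i=\lceil cn^{\alpha_i}\rceil$. Then $N\ge c^3n$ and $c\le m_i\le2c\sqrt n\le\sqrt N$, so Theorem 1 gives (a).

Conversely, assume (a) with $\alpha_3>1/2$. By Observation 14, the graphs of any fixed maximum degree have queue number $O(n^{1-\alpha_3})$. Wood [17] proved that, for each fixed $\Delta\ge3$ and all large even $n$, some $\Delta$-regular $n$-vertex graph has queue number $\Omega(n^{1/2-1/\Delta})$. For $\Delta>1/(\alpha_3-1/2)$, this is a contradiction. ∎

The exponents $(0,\frac12,\frac12)$ deserve mention. The graphs of bounded queue number are those that fit on a constant number of parallel grid *lines*, with $O(n)$ points each. By Theorem 15, all graphs of bounded degree fit on a constant number of parallel grid *planes*, with $O(n)$ points each.

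Finally, priority queues meet the same barrier as queues. In a PQ-layout [6] of a graph with edge weights $w$, no page may contain edges $uv$ and $u'v'$ with $u,u'\prec v\prec v'$ and $w(uv)>w(u'v')$. The *priority queue number* $\operatorname{pqn}(G)$ is the least number of pages that suffices for every $w$, where the ordering may depend on $w$.

**Observation 16.** *For each fixed $\Delta\ge70$ and all large even $n$, some $\Delta$-regular $n$-vertex graph $G$ has $\operatorname{pqn}(G)>\frac14n^{1/2-5/(2\Delta)}$.*

*Proof.* Bollobás [2] showed that almost all $\Delta$-regular graphs have edge expansion at least $\Delta/2-\sqrt{\Delta\ln2}$. So we can choose $G$ such that every bisection cuts at least $\Delta n/5$ edges. Give the edges distinct weights in a uniformly random order.

Fix a vertex ordering, and consider the $m\ge\Delta n/5$ edges between its two halves. On each page, their weights must increase with their right ends. In a layout with $r$ pages, their ranking by weight is therefore determined by the page of each edge, the page of each rank, and the ranking among edges with a common right end. The probability that such a layout exists is at most
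$$\frac{(r^2\Delta)^m}{m!}\le\left(\frac{5er^2}{n}\right)^m.$$
For $r\le\frac14n^{1/2-5/(2\Delta)}$, this is at most $n^{-n}$. A union bound over the $n!$ orderings finishes the proof. ∎

## 6 Open Problems

Several questions remain. (i) Can the bound on the maximum degree in Theorem 1 be dropped? Our proof needs it to keep the effect of a single step small. Without it, the best general bound we know for bounded degeneracy is still $O(n\log n)$ [1]. (ii) How does the optimal volume depend on the maximum degree $\Delta$? Our constant is at least exponential in $\Delta$, while the lower bound of Bose et al. [3] gives $\Omega(\Delta n)$. (iii) For a given $\Delta$, how long can the longest side of a box of linear volume be? Theorem 15 and its proof place the exponent between $1/2$ and $1/2+1/\Delta$. (iv) Can drawings of linear volume be computed in near-linear time?

## Appendix

### A Omitted Proof of Section 2

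*Proof of Lemma 3.* Put $\sigma=\sqrt{bV}$ and $\xi_t=(Z_t-Z_{t-1})/(2\sigma)$. Then $\sum_t\xi_t^2\le1/4$, and in particular $|\xi_t|\le1/2$. So $P_t=\prod_{\tau\le t}(1+\xi_\tau)$ is a nonnegative supermartingale with $P_0=1$.

Since $1+\xi\ge e^{\xi-\xi^2}$ for $|\xi|\le1/2$, we have
$$P_t\ge\exp\left(\frac{Z_t-Z_0}{2\sigma}-\frac14\right).$$
The lemma follows from the maximal inequality $\Pr(\max_tP_t\ge y)\le1/y$. ∎

### B Omitted Proof of Section 3

*Proof of Lemma 4.* Fix $a\in\Gamma$ and an integer $k\ge6$. Let $c$ be so large that $c\ge k$ and $\ln N\ge k^3$. We show that $O(N/k)$ points $b$ violate one of S.1–S.3, where all implied constants in this proof are absolute. A sufficiently large multiple $k$ of $d$ then has the required property.

*Condition S.1.* Let $n_j$ be the number of nonzero $w\in\mathbb Z^3$ with $j|w_i|<m_i$ for all $i$. It is zero for $j\ge\sqrt N$. For smaller $j$,
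$$n_j\le\prod_i\left(1+\frac{2m_i}j\right)-1\le\frac{6\sqrt N}j+\frac{12N}{j^2}+\frac{8N}{j^3}\le\frac{26N}{j^2}.$$
If a line through $a$ contains at least $j$ further points of $\Gamma$, then its primitive direction is counted by $n_j$. So at most $kn_k+\sum_{j>k}n_j=O(N/k)$ points $b$ violate S.1.

*Counting planes.* For a grid plane $\pi$ with primitive integer normal $\nu$, put $\|\pi\|=\max_im_i|\nu_i|$. We claim that
$$|\pi|\le6N/\|\pi\|.\tag{7}$$
Say the maximum is attained at $i=1$. A triangulation of the point set $\pi\cap\Gamma$ has at least $|\pi|-2\ge|\pi|/3$ triangles. The cross product of two sides of each triangle is a nonzero integer multiple of $\nu$. Its projection along the first axis therefore has area at least $|\nu_1|/2$. These projections have disjoint interiors and lie in a rectangle of area at most $m_2m_3$. This proves (7).

For $T\ge\sqrt N$, the number of grid planes through $a$ with $\|\pi\|\le T$ is at most
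$$\prod_i(1+2T/m_i)\le27T^3/N.\tag{8}$$
For $T\le\sqrt N$, the number of such planes that are not perpendicular to a coordinate axis is at most
$$\frac{8T^3}N+\sum_{i<j}\frac{4T^2}{m_im_j}\le\frac{20T^2}{\sqrt N}.\tag{9}$$
Here we used that their normals have at least two nonzero entries, and that $m_im_j\ge\sqrt N$.

*Condition S.2.* The three planes through $a$ perpendicular to an axis contain at most $3N/k$ points of $\Gamma$. Every other grid plane with $|\pi|>k\sqrt N$ has $\|\pi\|<T_0:=6\sqrt N/k$, by (7). By (7) and (9), those through $a$ with $T/2<\|\pi\|\le T$ contain $O(T\sqrt N)$ points in total. Summing over $T=T_0,T_0/2,\dots$ gives $O(N/k)$.

*Condition S.3.* Sum the quantity in S.3 over all $b$ that satisfy S.2. The result is at most $\sum|\pi|^3$, taken over the grid planes through $a$ with $|\pi|\le k\sqrt N$.

By (8), the planes with $\|\pi\|\le\sqrt N$ contribute at most $27k^3N^2$. By (7) and (8), each range $T/2<\|\pi\|\le T$ with $T\ge2\sqrt N$ contributes $O(N^2)$. There are $O(\ln N)$ such dyadic ranges, since $|\pi|\ge3$ and (7) imply $\|\pi\|\le2N$. The sum is thus $O(N^2\ln N)$. By Markov's inequality, $O(N/k)$ of these points $b$ violate S.3. ∎
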